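\documentclass{elsart}
\newcommand{\rR}{\langle r^2\rangle_R}
\newcommand{\rL}{\langle r^2\rangle_L}
\newcommand{\dN}{\Delta N_{\rm eff}}
\begin{document}
\begin{frontmatter}
\title{Bound on the tau neutrino charge radius from the cosmic radiation density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A charge radius coupled to the right-handed component of a Dirac tau neutrino
adds radiation to the early Universe. We derive a closed-form lower bound on
this radiation from an entropy inequality. The bound keeps exact Fermi
statistics and assumes no shape for the neutrino spectrum during decoupling.
For a standard thermal history below 5~GeV, the 2026 determination of
$N_{\rm eff}$ gives $|\langle r^2\rangle|<1.0\times10^{-34}$~cm$^2$ at 90\% C.L.
and $1.8\times10^{-34}$~cm$^2$ at 95\% C.L., with no assumption on the radii of
the other flavours. The first value is 2700 times below the TRISTAN limit on the
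same parameter and 20 times below the limit from SN\,1987A.
\end{abstract}
\end{frontmatter}

A neutrino can couple to virtual photons through a charge radius, and this
coupling is least well known for the tau neutrino. Tanimoto, Nakano and
Sakuda~\cite{TNS} considered a Dirac $\nu_\tau$ with the form factor
$F_1(q^2)=q^2\langle r^2\rangle/6$ and a magnetic moment $\mu$. From the TRISTAN
single-photon data they found $\langle r^2\rangle<2.7\times10^{-31}$~cm$^2$ and
$\mu<8.0\times10^{-6}\mu_B$ at 90\% C.L. They noted that the cosmological limit
on the radius depended on the neutrino mass, which could then be as large as
18~MeV. Oscillation data and KATRIN~\cite{KATRIN} have since placed all three
masses below 1~eV.

To separate the two chiralities we write the vertex as
\begin{equation}
-ie\,\frac{q^2}{6}\,\gamma_\mu\left(\rL P_L+\rR P_R\right).
\label{eq:vertex}
\end{equation}
The vertex of Ref.~\cite{TNS} has $\rL=\rR=\langle r^2\rangle$, so a bound on
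$\rR$ is a bound on their parameter. The standard model gives
$\rL=-3\times10^{-33}$~cm$^2$ for $\nu_\tau$~\cite{Atzori} and $\rR=0$.

The existing limits come from (A) colliders, (B) neutrino scattering and
(C) stars and cosmology. In class (A), Hirsch, Nardi and Restrepo~\cite{Hirsch}
obtained $-5.6<\langle r^2\rangle/10^{-32}{\rm cm}^2<6.2$ at 90\% C.L. from
LEP-2. Class (B) is sensitive only to $\rL$, and a global fit gives
$|\rL|<2\times10^{-31}$~cm$^2$ at $1\sigma$~\cite{Atzori} (see also
\cite{DeRomeri}). In class (C), Grifols and Mass\'o found
$|\rR|<7\times10^{-33}$~cm$^2$ from nucleosynthesis~\cite{GM87} and
$2\times10^{-33}$~cm$^2$ from SN\,1987A~\cite{GM89}. The cosmological argument
goes back to Ref.~\cite{SOS} and has been applied to general contact
interactions~\cite{contact}.

The closest earlier work is that of Caloni et al.~\cite{Caloni}, who computed the
production of right-handed neutrinos through a charge radius and compared it with
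Planck data. The Planck limit on the excess number of neutrino species is
$\dN<0.30$~\cite{Planck}. Shared among three equal radii, it leaves 0.10 per
flavour and leads to a limit of the order found below. A radius for $\nu_\tau$
alone, however, populates only one species, which Planck allows to stay coupled
down to about 160~MeV. Goldstein and Hill~\cite{GH} have now found
$\dN<0.107$ at 95\% C.L., so even one species must decouple well before the QCD
crossover.

We use this result to bound the tau neutrino by itself. The yield is normally
computed by assigning a thermal spectrum to the decoupling particles. We replace
that approximation by an inequality valid for any spectrum. Relative entropy is a
standard tool of kinetic theory~\cite{Villani}, and integrals of a squared
driving speed over a relaxation rate are familiar from finite-time
thermodynamics~\cite{SB}. To our knowledge, the estimate (\ref{eq:key}) and the
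resulting bound (\ref{eq:main}) are new.

The photon propagator cancels the factor $q^2$ in (\ref{eq:vertex}) and leaves
the contact interaction
\begin{equation}
{\cal L}=K\,\overline{\nu}_R\gamma^\mu\nu_R\sum_\psi Q_\psi\overline\psi\gamma_\mu\psi ,
\qquad |K|=\frac{2\pi\alpha}{3}\,|\rR| .
\label{eq:contact}
\end{equation}
There is no $Z^0$ or $W$ amplitude for $\nu_R$. For massless fermions the squared
amplitude of $\nu_R\overline\nu_R\to\psi\overline\psi$, summed over final states,
is $4RK^2(t^2+u^2)$, where $R=\sum_\psi N_cQ_\psi^2$. Hence
$\sigma=RK^2s/6\pi$. For momenta $p,p'$ at an angle $\theta$,
\begin{equation}
\sigma v=\frac{RK^2}{3\pi}\,pp'(1-\cos\theta)^2 ,
\label{eq:sigmav}
\end{equation}
and the average over $\theta$ is $4RK^2pp'/9\pi$.

We assume that the Universe contained the standard plasma, with conserved
entropy, from $T_0=5$~GeV downwards, and that no other new physics lowers
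$N_{\rm eff}$. The typical value of $s$ is $50T^2$, so (\ref{eq:vertex}) is
needed only at about the TRISTAN energy and below. The main bound uses
(\ref{eq:sigmav}) only for $T\geq251$~MeV, where $s$ is typically above
3~GeV$^2$. There we keep $e,\mu,u,d,s$, which gives $R=4$, and neglect their
masses and the thermal photon mass. We also neglect the reaction of $\nu_R$ on
the plasma, which is of relative size 4\%.

At $T_0$ the annihilation rate of a neutrino with $p=3T$ is about
$0.12RK^2T^5$. This exceeds the Hubble rate several hundred times for every
radius excluded by the main bound. We therefore start from equilibrium at $T_0$.

Let $f(p)$ be the common, isotropic occupation number of $\nu_R$ and
$\overline\nu_R$, and let $n=1/(e^{p/T}+1)$. Their energy density is $\rho$, and
its deficit is $\Delta\rho=cT^4-\rho$, where $c=7\pi^2/120$. With the scale
factor $a$, define $\Theta=aT$ and $E=a^4\rho$. The relative entropy in a
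comoving volume is
\begin{eqnarray}
D&=&2a^3\int\frac{d^3p}{(2\pi)^3}
\left[f\ln\frac fn+(1-f)\ln\frac{1-f}{1-n}\right]\nonumber\\
&=&\frac{E}{\Theta}-S+\frac{c\,\Theta^3}{3},
\label{eq:D}
\end{eqnarray}
where $S$ is the comoving entropy of these neutrinos. Free expansion conserves
$E$ and $S$, so
\begin{equation}
\dot D=a^3\left(\frac{\dot\Theta}{\Theta}\,\frac{\Delta\rho}{T}-{\cal P}\right).
\label{eq:Ddot}
\end{equation}
Here ${\cal P}$ is the entropy production by collisions. By detailed balance, a
reaction with forward and backward rates $X$ and $Y$ contributes
$(X-Y)\ln(X/Y)\geq0$. Dropping elastic scattering, heavy fermions or hadronic
reactions can therefore only lower ${\cal P}$.

We first bound ${\cal P}$ in terms of the energy deficit. Put $A=n(1-f)$ and
$B=f(1-n)$, so that $A-B=n-f$. Pair creation and annihilation contribute
\begin{equation}
{\cal P}_{\rm pair}=\int\frac{d^3p\,d^3p'}{(2\pi)^6}\;\sigma v\,\beta\,
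(AA'-BB')\ln\frac{AA'}{BB'} ,
\label{eq:Ppair}
\end{equation}
\begin{equation}
\beta=\frac{\left\langle(1-n_3)(1-n_4)\right\rangle}{(1-n)(1-n')} .
\end{equation}
The labels 3 and 4 refer to the charged fermions, and the average is over their
direction. Let $z=(p+p')/2T$ and $\xi=(E_3-E_4)/(p+p')$. Inserting the Fermi
functions gives
\begin{equation}
\beta=\left\langle\frac{\cosh z+\cosh[(p-p')/2T]}{\cosh z+\cosh \xi z}\right\rangle .
\end{equation}

In the pair rest frame the angular distribution is proportional to
$1+\cos^2\vartheta$. Its second-moment tensor has eigenvalues $2/5$, $3/10$ and
$3/10$. Since $\xi$ is the velocity of the pair times the direction cosine along
the boost, $|\xi|\leq1$ and $\langle\xi^2\rangle\leq2/5$. The power series of
$\cosh$ gives $\cosh\xi z\leq1+\xi^2(\cosh z-1)$. Jensen's inequality then yields
\begin{equation}
\beta\geq\frac{\cosh z+1}{\cosh z+1+\frac25(\cosh z-1)}\geq\frac57
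\label{eq:beta}
\end{equation}
for all momenta.

After $\beta$ is replaced by $5/7$ and $\theta$ is averaged over, the kernel of
(\ref{eq:Ppair}) is proportional to $pp'$. Define
${\cal A}=\int pA\,d^3p/(2\pi)^3$ and ${\cal B}=\int pB\,d^3p/(2\pi)^3$. These
satisfy ${\cal A}-{\cal B}=\Delta\rho/2$. The function $(X-Y)\ln(X/Y)$ is convex
and homogeneous of degree one, so its integral is at least its value at the
integrated arguments. It is also at least $4(\sqrt X-\sqrt Y)^2$. Therefore
\begin{equation}
{\cal P}\;\geq\;\frac57\cdot\frac{4RK^2}{9\pi}\,
({\cal A}^2-{\cal B}^2)\ln\frac{{\cal A}^2}{{\cal B}^2}
\;\geq\;\frac{20RK^2}{63\pi}\,(\Delta\rho)^2
\label{eq:key}
\end{equation}
for every spectrum $0\leq f\leq1$.

We insert (\ref{eq:key}) into (\ref{eq:Ddot}) and maximize over $\Delta\rho$,
which removes all reference to the spectrum:
\begin{equation}
\dot D\leq\frac{63\pi}{80RK^2}\,\frac{a^3}{T^2}
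\left(\frac{\dot\Theta}{\Theta}\right)^2 .
\label{eq:diss}
\end{equation}
Let $g_s$ and $g_\rho$ count the entropy and energy degrees of freedom of the
plasma, and put $\delta=\frac13\,d\ln g_s/d\ln T$. Conservation of $g_s\Theta^3$
gives
\begin{equation}
\frac{\dot\Theta}{\Theta}=\frac{H\delta}{1+\delta},\qquad
dt=-\frac{1+\delta}{H}\,d\ln T .
\end{equation}
The Hubble rate is $H=1.66\sqrt{g_H}\,T^2/M_P$, with $g_H=g_\rho+7/4$ and
$M_P=1.221\times10^{19}$~GeV. Integrating (\ref{eq:diss}) from $D=0$ at $T_0$
down to a temperature $T_1$, we obtain
\begin{equation}
\frac{3D}{c\,\Theta^3}\bigg|_{T_1}\leq d\equiv\frac{21.4\,I(T_1)}{RK^2M_P},
\label{eq:d}
\end{equation}
\begin{equation}
I(T_1)=\int_{T_1}^{T_0}\frac{dT}{T^4}\,\frac{\delta^2}{1+\delta}\,
\frac{g_s(T_1)}{g_s(T)}\,\sqrt{g_H(T)} .
\label{eq:I}
\end{equation}
The coefficient is $3\times1.66\times63\pi/(80c)=21.4$.

It remains to convert (\ref{eq:d}) into a bound on the final energy. At fixed
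energy the Fermi--Dirac spectrum has the largest entropy, so
$S\leq\frac43c^{1/4}E^{3/4}$. By (\ref{eq:D}),
\begin{equation}
D\geq G\big((E/c)^{1/4},\Theta\big),\qquad
G(w,\Theta)=c\left(\frac{w^4}{\Theta}-\frac43w^3+\frac{\Theta^3}{3}\right).
\end{equation}
As $w$ rises from 0 to $\Theta$, $G$ falls from $c\Theta^3/3$ to zero. For $d<1$
we can thus define $w\in(0,\Theta]$ by $G(w,\Theta)=D$, and then $E\geq cw^4$.
Using ${\cal P}\geq0$ and $\dot\Theta\geq0$ in (\ref{eq:Ddot}), we find
\begin{equation}
\dot D\leq\frac{\dot\Theta}{\Theta^2}\,c\,(\Theta^4-w^4)
=\dot\Theta\,\frac{\partial G}{\partial\Theta}.
\end{equation}
It follows that $\dot w\,\partial G/\partial w\leq0$, so $w$ never decreases.
Whatever reactions occur below $T_1$, including those of hadrons, the final
energy is at least $cw^4$ with $w$ taken at $T_1$.

One ordinary neutrino species has comoving energy $c\Theta^4$ evaluated at
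$g_s=10.75$. Writing $w=x\Theta$ at $T_1$, we arrive at
\begin{equation}
\dN\geq F(T_1)\,x^4,\qquad F=\left(\frac{10.75}{g_s}\right)^{4/3},\qquad
3x^4-4x^3+1=d ,
\label{eq:main}
\end{equation}
where $x$ is the root between 0 and 1. The right-hand side increases with $|K|$,
and $T_1$ may be chosen freely within the range where (\ref{eq:sigmav}) is used.

Table~\ref{tab:eos} lists the lattice equation of state of Ref.~\cite{Borsanyi}.
It fixes the mean of $\delta$ between successive temperatures. In (\ref{eq:I}) we
use the smooth curve
\begin{equation}
\delta(T)=0.21\,(251~{\rm MeV}/T)^{3/4},
\label{eq:delta}
\end{equation}
which exceeds each of these means by at least 13\% and so errs towards a weaker
bound. Along this curve $\delta^2/(1+\delta)$ falls at least as fast as
$T^{-1.37}$, and $\sqrt{g_H}/g_s$ also decreases with $T$. Therefore
\begin{equation}
I(T_1)\leq\frac{\sqrt{g_H}}{4.37\,T^3}\,\frac{\delta^2}{1+\delta}\bigg|_{T_1}
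=\left\{\begin{array}{ll}
3.71~{\rm GeV}^{-3},&T_1=251~{\rm MeV},\\
1.42~{\rm GeV}^{-3},&T_1=316~{\rm MeV}.
\end{array}\right.
\end{equation}

Reference~\cite{GH} combines helium, deuterium, microwave background and baryon
acoustic oscillation (BAO) data, and finds $N_{\rm eff}=2.990\pm0.070$. A
Gaussian with a flat prior on $\dN=N_{\rm eff}-3.044\geq0$ gives $\dN<0.106$ at
95\% C.L., in agreement with the published 0.107. The same prescription gives
$\dN<0.087$ at 90\% C.L.

For the limit 0.107 and $T_1=251$~MeV, Eq.~(\ref{eq:main}) requires $x^4<0.723$,
that is, $d>0.0326$. Equation~(\ref{eq:d}) then gives
$|K|<7.1\times10^{-9}$~GeV$^{-2}$. With $\alpha=1/137$ and
$1~{\rm GeV}^{-2}=3.894\times10^{-28}$~cm$^2$,
\begin{equation}
|\rR|<1.8\times10^{-34}~{\rm cm}^2\qquad(95\%~{\rm C.L.}).
\label{eq:r95}
\end{equation}
For the limit 0.087 and $T_1=316$~MeV, the same steps give
\begin{equation}
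|\rR|<1.0\times10^{-34}~{\rm cm}^2\qquad(90\%~{\rm C.L.}).
\label{eq:r90}
\end{equation}

Table~\ref{tab:limits} contains the intermediate numbers and the results for two
other data combinations. Raising $g_s(T_1)$ by 3\% relaxes (\ref{eq:r95}) by
13\%. The quarks can be omitted altogether by setting $R=2$. This gives
$2.6\times10^{-34}$~cm$^2$ at 95\% C.L., without using any QCD reaction rate.

The other neutrino radii need not vanish. In general $\rR$ is a Hermitian
$3\times3$ matrix, and the derivation applies to each of its eigenstates.
Oscillations among these states conserve energy and are about forty times slower
than the expansion at 251~MeV, so we neglect them. Equations (\ref{eq:r95}) and
(\ref{eq:r90}) then bound every eigenvalue, and hence every diagonal and
transition element. A nonzero $\rL$ cannot hide the excess. It only shifts the
vector coupling of $\nu_\tau$ to electrons, which is already close to zero in the
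standard model, and so cannot appreciably hasten ordinary neutrino decoupling.

Limits remain if the radiation era began at a temperature $T_*$ too low for the
above argument. Here we do use the usual thermal approximation for the spectrum.
The rates of Ref.~\cite{Escudero}, Eqs.~(3.4) and (3.6), with
$4G_F^2(g_L^2+g_R^2)$ replaced by $RK^2$, give an energy transfer of at least
$28.2\,RK^2(T^9-T_R^9)/\pi^5$ to a population at temperature $T_R\leq T$. The
comoving energy $y=F\,(T_R/T)^4$, whose final value is $\dN$, therefore obeys
\begin{equation}
\dot y\geq0.16\,RK^2T^5\left(F-\frac{y^2}{F}\right).
\end{equation}
The right-hand side increases with $F$, and $F\geq F(T_*)$. Starting from $y=0$
and integrating from $T_*$ to $T_*/5$, we get
\begin{equation}
\dN\geq F(T_*)\tanh\frac{0.032\,RK^2M_PT_*^3}{\sqrt{g_H(T_*)}} .
\label{eq:low}
\end{equation}
At 95\% C.L. this gives $|\rR|<5.9\times10^{-34}$~cm$^2$ for $T_*\geq251$~MeV
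($R=2$), $1.3\times10^{-33}$~cm$^2$ for $T_*\geq100$~MeV ($R=1$), and
$2.6\times10^{-32}$~cm$^2$ for $T_*\geq10$~MeV ($R=1$). Even the last value is
below the LEP-2 limit.

For three equal radii each flavour may contribute only 0.036. With $R=4$,
Eq.~(\ref{eq:low}) then gives $1.6\times10^{-36}$~cm$^2$ for $T_*\geq10$~GeV. The
Planck limit cannot reach this level, because it allows three species to be fully
thermalized at 10~GeV.

In summary, for the Dirac tau neutrino vertex of Ref.~\cite{TNS} we have obtained
$|\langle r^2\rangle|<1.0\times10^{-34}$~cm$^2$ at 90\% C.L. and
$1.8\times10^{-34}$~cm$^2$ at 95\% C.L. The first value improves on TRISTAN by a
factor of 2700, on LEP-2 by more than 500 and on SN\,1987A by 20. Both are far
below the standard model value of the left-handed radius. Unlike the collider
limits, they depend on the thermal history stated above. They do not constrain a
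purely left-handed radius or the anapole moment of a Majorana neutrino. We have
not improved the limit on the magnetic moment, for which red giants give
$\mu<1.2\times10^{-12}\mu_B$~\cite{CR}.

\begin{table}[htbp]
\caption{Equation of state from Table S2 of Ref.~\cite{Borsanyi}. The last two
columns give the mean of $\delta$ in $\ln T$ between the temperature of that row
and the next one.}
\label{tab:eos}
\begin{center}
\begin{tabular}{crccccc}\hline
$\log_{10}(T/{\rm MeV})$ & $T$ [MeV] & $g_\rho$ & $g_s$ & $F$ &
$\overline\delta$, lattice & $\overline\delta$, Eq.~(\ref{eq:delta})\\ \hline
1.0 & 10    & 10.76 & 10.75 & 1.00   &       &       \\
2.0 & 100   & 17.61 & 17.21 & 0.534  &       &       \\
2.2 & 158   & 29.84 & 27.74 & 0.283  &       &       \\
2.4 & 251   & 47.83 & 45.07 & 0.1479 & 0.169 & 0.193 \\
2.5 & 316   & 53.04 & 50.66 & 0.1266 & 0.103 & 0.118 \\
3.0 & 1000  & 73.48 & 72.20 & 0.0789 & 0.020 & 0.035 \\
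4.0 & 10000 & 83.10 & 83.00 & 0.0655 &       &       \\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[htbp]
\caption{Upper limits from Eqs.~(\ref{eq:d}) and (\ref{eq:main}) with $R=4$. The
95\% C.L. values of $\dN$ are those of Ref.~\cite{GH}. The last row adds the
Planck large-scale polarization data. $T_1$ is in MeV, $|K|$ in
$10^{-9}$~GeV$^{-2}$ and $|\rR|$ in $10^{-34}$~cm$^2$.}
\label{tab:limits}
\begin{center}
\begin{tabular}{lccccccc}\hline
Data & C.L. & $\dN$ & $T_1$ & $x^4$ & $d$ & $|K|$ & $|\rR|$\\ \hline
Baseline          & 90\% & 0.087  & 316 & 0.687 & 0.0425 & 3.83 & $<0.98$\\
Baseline          & 95\% & 0.107  & 251 & 0.723 & 0.0326 & 7.05 & $<1.80$\\
Without BAO       & 95\% & 0.0913 & 316 & 0.721 & 0.0331 & 4.34 & $<1.11$\\
With polarization & 95\% & 0.116  & 251 & 0.784 & 0.0193 & 9.18 & $<2.34$\\ \hline
\end{tabular}
\end{center}
\end{table}

\end{document}
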